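\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The two-component Calogero system and linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. We find all two-component Calogero systems (see [2]) that can be obtained from a linear system of PDEs by a differential substitution. The substitution may have any order, may change the independent variables and need not be invertible. Besides the triangular systems there are exactly two families. The first is linearized by a hodograph transformation. The second is Darboux integrable, and we solve it without quadratures. For every other system of this class no such substitution exists.

\section{Introduction}

F. Calogero showed in [1] that the wave equation
\begin{equation}
u_{xt}=uu_{xx}+\Phi(u_x) \tag{1}
\end{equation}
is solvable for every $\Phi$. M.V. Pavlov [2] reduced it to an ODE by a reciprocal transformation, and did the same for the system
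\begin{equation}
\eta_t=(u\eta)_x,\qquad u_{xt}=uu_{xx}+\psi(\eta,u_x). \tag{2}
\end{equation}
We recall his solution in the form needed below. All functions are real analytic, all statements are local, and $\psi$ is given on a connected domain $\Omega$ where $\eta\neq0$. With $p=u_x$, $m=(\eta,p)$ and $Y=\partial_t-u\partial_x$, the system reads
\begin{equation}
Ym=V(m),\qquad V=\eta p\,\partial_\eta+\psi\,\partial_p. \tag{3}
\end{equation}
Let $\phi_y$ be the flow of $V$, and put $g(y,c)=\eta(c)/\eta(\phi_yc)$. In coordinates $\xi,t$ with $Y\xi=0$, the solutions of (2) are
\begin{equation}
m=\phi_t(c(\xi)),\quad x=C(t)+\int g(t,c(\xi))\rho(\xi)\,d\xi,\quad u=-\partial_tx(\xi,t), \tag{4}
\end{equation}
where the curve $c$ in $\Omega$ and the functions $C$ and $\rho\ne0$ are arbitrary.

In this sense (2) is called C-integrable in [2] and linearizable in [3]. However, the quadrature in (4) is nonlinear in $c$, so (4) is not a differential substitution from a linear system. For (1) with $\Phi=\varepsilon p^2$, O.I. Morozov [4] replaced the nonlocal change of variables by a contact transformation to a linear equation. Point equivalence of the equations (1) is studied in [5]. For (2) with $\psi_\eta\neq0$, such results are known to us only in special cases, chiefly the Gurevich--Zybin and two-component Hunter--Saxton systems [3], [6]. The standard linearization test [7] concerns point and contact transformations, and does not exclude substitutions of higher order. Here we settle the question for every $\psi$ and every order.

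Put $x_k=Y^kx$ and $m_j=\partial_x^jm$, so that $x_1=-u$. The quantities $t,x_k,m_j$ $(k,j\ge0)$ are coordinates on the infinite prolongation of (2). Since $[\partial_x,Y]=-p\,\partial_x$, we have
\begin{equation}
\partial_xx_k=J_k(m),\qquad J_0=1,\qquad J_{k+1}=VJ_k-pJ_k. \tag{5}
\end{equation}
In particular $J_1=-p$ and $J_2=p^2-\psi$. Equivalently,
\begin{equation}
J_k=\eta\,V^k(1/\eta),\qquad g(y,c)=\sum_kJ_k(c)\,y^k/k!. \tag{6}
\end{equation}
The dimension $N\le\infty$ of the real span of the functions $J_k$ will be called the \emph{rank} of (2).

Let $\mathcal L$ be any finite linear homogeneous system of PDEs for functions $w=(w_1,w_2,\dots)$, finite in number, of two variables $\xi^1,\xi^2$. Near a generic point it can be put in passive form. Then $\xi^1,\xi^2$ and the parametric derivatives of $w$ are coordinates on its infinite prolongation. A \emph{linear representation} of (2) is such a system together with functions $t,x,u,\eta$, defined on an open set and depending on finitely many of these coordinates, such that:

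(a) the total Jacobian $\partial(t,x)/\partial(\xi^1,\xi^2)$ is nonzero, and (2) holds by virtue of $\mathcal L$;

(b) the resulting functions $t,x_k,m_j$ are functionally independent.

Condition (b) says that the solutions produced satisfy no differential equation beyond the consequences of (2). The definition includes point, contact, hodograph and invertible higher-order linearizations, as well as substitutions of Cole--Hopf type. It also includes solution formulas whose quadratures are linear in the arbitrary functions, since such quadratures can be added to $w$.

\medskip
\noindent\textbf{Theorem.} \emph{System (2) has a linear representation if and only if one of the following holds.}

(T) \emph{The system is triangular: $\psi_\eta\equiv0$.}

(R) \emph{On an open subset of $\Omega$ there is a function $s$ with $s_\eta\ne0$ such that}
\begin{equation}
Vs=\sigma(s),\qquad \psi=p^2+A(s)p+B(s) \tag{7}
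\end{equation}
\emph{for some functions $\sigma,A,B$ of one variable.}

(D) \emph{The rank $N$ is finite.}

\emph{In cases} (T) \emph{and} (R) \emph{the linearization is invertible. Case} (D) \emph{occurs exactly when (2) is Darboux integrable, and then the general solution can be written without quadratures.}
\medskip

The families (R) and (D) depend only on functions of one variable, while $\psi$ is an arbitrary function of two. The theorem does not contradict [2]: it tells exactly when the nonlinear quadrature used there can be avoided.

In Section 2 we apply the theorem to power nonlinearities. Section 3 constructs the representations. Section 4, the main part of the paper, proves that there are no other cases. Section 5 deals with more components. Two classical ideas are used: Goursat's solution of the Monge problem [8] in Section 3, and, in Step 4 of Section 4, Hilbert's highest-derivative argument [9], known in control theory as the ruled manifold criterion of Rouchon [10] and Sluis [11].

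\section{Power-law examples}

Consider
\begin{equation}
\psi=\varepsilon p^2+\kappa\eta^\gamma,\qquad \kappa\gamma\neq0,\quad\eta>0. \tag{8}
\end{equation}
The pair $(\varepsilon,\gamma)=(1,1)$ gives the Gurevich--Zybin system, and $(1/2,2)$ gives the two-component Hunter--Saxton system. The line $\gamma=4\varepsilon$ is the generalized Hunter--Saxton system of [12], with its function of integration set to zero. Lagrangian formulas for that system are given in [13].

Suppose that (7) holds. Then $\kappa\eta^\gamma=(1-\varepsilon)p^2+Ap+B$. In the identity $V(\eta^\gamma)=\gamma p\eta^\gamma$, the coefficients of $p^3,p^2,p$ give
\[
(1-\varepsilon)(2-\gamma)=0,\quad (3-2\varepsilon-\gamma)A=0,\quad (2-2\varepsilon-\gamma)B+A^2+\sigma A'=0.
\]
If $A\not\equiv0$, then $(\varepsilon,\gamma)$ is $(1,1)$ or $(1/2,2)$. If $A\equiv0$, then $B\not\equiv0$ and $(\varepsilon,\gamma)=(0,2)$. This last pair does satisfy (7), with $s=\kappa\eta^2-p^2$, $\sigma=A=0$ and $B=s$.

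Now suppose that $N<\infty$. Give $p$ weight 1 and $\eta^\gamma$ weight 2. Then $J_k$ is a homogeneous polynomial of weight $k$, so some $J_k$ vanishes. By (6), $G=1/\eta$ is a polynomial in $y$ along each trajectory of $V$. For $\gamma\ne2\varepsilon$ the trajectories satisfy
\begin{equation}
G_y^2=C_1G^{2-2\varepsilon}+C_2G^{2-\gamma},\qquad C_2=\frac{2\kappa}{\gamma-2\varepsilon}. \tag{9}
\end{equation}
For $\gamma=2\varepsilon$ the right-hand side is $G^{2-\gamma}(C_1-2\kappa\ln G)$, and the behaviour at infinity excludes nonconstant polynomials.

Take a nonconstant $G$ of degree $d$ with $C_1\neq0$, and continue (9) to complex $y$. At a root of multiplicity $\mu$ we find $\max(2\varepsilon,\gamma)=2/\mu$, and at infinity $\min(2\varepsilon,\gamma)=2/d$. Hence $G=f^\mu$, where $f$ has $n=d/\mu\ge2$ simple roots. Then (9) becomes $f_y^2=C_3+C_4f^{2-2/n}$ with $C_4\ne0$, which forces $n=2$. So $\{2\varepsilon,\gamma\}=\{1/\mu,2/\mu\}$. Conversely, for these values $f=G^{1/\mu}$ satisfies $f_{yyy}=0$, and $N=2\mu+1$.

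Thus \textbf{the system (2), (8) has a linear representation exactly for}
\begin{equation}
(\varepsilon,\gamma)=(0,2),\quad\Big(\frac1\mu,\frac1\mu\Big),\quad\Big(\frac1{2\mu},\frac2\mu\Big),\qquad \mu=1,2,3,\dots \tag{10}
\end{equation}
For example, $\psi=\eta$ has none, although its ODE is solved in elementary functions. For $\psi=\varepsilon p^2+\eta^2$ only $\varepsilon=0$ and $\varepsilon=1/2$ remain, whereas the scalar equation with $\Phi=\varepsilon p^2$ is linearizable for every $\varepsilon$.

\section{Linear equations and Liouville type systems}

Let $s(m)$ satisfy $Vs=\sigma(s)$. Near a generic point we may reparametrize $s$ so that $\sigma$ is $0$ or $1$. Then $\xi=s-\sigma t$ satisfies $Y\xi=0$. On solutions with $s_x\neq0$, take $\xi,t$ as independent variables. Then $Y$ becomes $\partial_t$, and (5) gives
\begin{equation}
\partial_t^kx_\xi=J_k(m)\,x_\xi. \tag{11}
\end{equation}

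In case (T) we can take for $s$ a function of $p$, say $p=\pi(s)$. With $w=\eta x_\xi$, the system becomes
\begin{equation}
x_{\xi t}+\pi(\xi+\sigma t)\,x_\xi=0,\qquad w_t=0. \tag{12}
\end{equation}
The inverse map is $u=-x_t$, $\eta=w/x_\xi$. This case is essentially the scalar equation (1), and we claim no novelty for it.

In case (R) we have $J_2=-Ap-B$, so (11) gives the linear equation
\begin{equation}
x_{\xi tt}-A(\xi+\sigma t)\,x_{\xi t}+B(\xi+\sigma t)\,x_\xi=0. \tag{13}
\end{equation}
Conversely, take a solution of (13) with $x_\xi\ne0$ and put
\[
u=-x_t,\qquad p=-x_{\xi t}/x_\xi,\qquad s=\xi+\sigma t.
\]
Then $u_x=p$, $Ys=\sigma$ and $Yp=p^2+Ap+B$, which is (3) in the coordinates $s,p$. Both transformations are invertible, so (b) holds.

We turn to Darboux integrability, also called the Liouville property [14]. The characteristic direction $Y$ always has a full set of integrals, namely the components of $\phi_{-t}(m)$. So (2) is Darboux integrable when there is also a function $I(t,x_k,m_j)$, not depending on $t$ alone, with $\partial_xI=0$. Looking at the highest $m_j$ shows that $I$ contains no $m_j$ at all. The remaining condition $\sum_kI_{x_k}J_k(m)=0$ is a linear relation between the $J_k$. By the recursion (5), the first such relation has the form
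\begin{equation}
J_N+l_{N-1}J_{N-1}+\dots+l_0J_0=0 \tag{14}
\end{equation}
with constant $l_k$, and it makes the rank equal to $N$. Conversely, (14) gives the integral $I=L(Y)x$, where $L(\lambda)=\lambda^N+\sum l_k\lambda^k$. So Darboux integrability is equivalent to (D).

All such $\psi$ can be listed. Where $V\ne0$, choose coordinates $y,a$ with $V=\partial_y$ and put $G=1/\eta$. Then
\begin{equation}
\eta=\frac1G,\qquad p=-\frac{G_y}{G},\qquad \psi=p^2-\frac{G_{yy}}G,\qquad L(\partial_y)G=0. \tag{15}
\end{equation}
Conversely, any polynomial $L$ and any family of solutions $G(y,a)\ne0$ with $G_yG_{ya}\ne G_aG_{yy}$ define by (15) a system of finite rank.

We shall use the following remark more than once. Here $\mathbb R^\infty$ is the space of all real sequences.

\medskip
(W) \emph{Let $f$ be an analytic map of a connected domain into $\mathbb R^\infty$, and let $E$ be a finite-dimensional subspace. If $f,f',\dots,f^{(K)}$ are dependent modulo $E$ along every analytic curve, then the values of $f$ span at most $K$ dimensions modulo $E$.}
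\medskip

Indeed, any $K+1$ points lie on one analytic curve, and linearly independent analytic functions of one variable have a Wronskian that is not identically zero.

In case (D), equations (6) and (14) give $g(t,c)=\sum_{k<N}J_k(c)E_k(t)$, where $L(\partial_t)E_k=0$ and $E_k^{(j)}(0)=\delta_{jk}$ for $j<N$. For a curve $c(\xi)$, let $\mathbf J(\xi)$ be the column of the $J_k(c(\xi))$, $k<N$. By (W), its Wronskian is nonzero for a generic curve. Following [8], define a row $\nu(\xi)$ and, for an arbitrary function $h(\xi)$, a column $Z(\xi)$ by the linear algebraic equations
\begin{equation}
\nu\mathbf J^{(j)}=\delta_{j,N-1},\qquad \nu^{(j)}Z=h^{(j)},\qquad 0\le j\le N-1. \tag{16}
\end{equation}
The products $\nu^{(i)}\mathbf J^{(j)}$ vanish for $i+j<N-1$ and equal $\pm1$ for $i+j=N-1$. So the rows $\nu,\dots,\nu^{(N-1)}$ are independent, and $Z$ is well defined. Differentiating (16) gives $\nu^{(j)}Z'=0$ for $j\le N-2$. Hence
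\[
Z'=\rho\,\mathbf J,\qquad \rho=(-1)^{N-1}\big(h^{(N)}-\nu^{(N)}Z\big).
\]
Conversely, every solution of $Z'=\rho\mathbf J$ arises from $h=\nu Z$. Therefore (4) becomes
\begin{equation}
x=C(t)+\sum_{k<N}Z_k(\xi)E_k(t),\qquad u=-x_t,\qquad \eta=\frac{\eta(c(\xi))}{g(t,c(\xi))}. \tag{17}
\end{equation}
Thus \textbf{in case (D) the general solution contains no quadratures}. Formula (17) is a substitution from the linear system $c_t=0$, $h_t=0$, $C_\xi=0$. The jets of $c,\rho,C$ range freely over an open set, so (b) holds.

\section{The General Case}

Assume that $\psi_\eta\not\equiv0$, that $N=\infty$, and that a linear representation is given. We must prove (R). We shrink domains whenever convenient; an analytic identity found on a smaller domain extends to the original connected one. Note that $J_1,J_2$ are local coordinates on $\Omega$. We write $J=(J_0,J_1,\dots)\in\mathbb R^\infty$.

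Let $\mathcal A$ be the field of meromorphic functions of $\xi^1,\xi^2$. Let $\mathcal K$ be the field of those that may also depend on finitely many parametric derivatives. The linear differential expressions in $w$ with coefficients in $\mathcal A$, taken modulo $\mathcal L$, form a finitely generated module $\mathcal M$ over $\mathcal A[D_1,D_2]$, where $D_i$ are the total derivatives. The variation $\delta f$ of $f\in\mathcal K$ with respect to $w$ lies in $\mathcal K\otimes_{\mathcal A}\mathcal M$. The variation at fixed $x,t$,
\[
\theta(f)=\delta f-f_x\,\delta x-f_t\,\delta t,
\]
commutes with $\partial_x$. Viewed as a contact form, it equals $df-f_xdx-f_tdt$. So by (b) the $\theta(x_k)$, $k\geq1$, and the components of the $\theta(m_j)$ are linearly independent over $\mathcal K$.

We use three standard facts about ordinary differential operators over a differential field ([15], Chapter 3).
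\begin{itemize}
\item A finitely generated module is the direct sum of a free module and a torsion module, and the latter is finite-dimensional over the field.
\item If a matrix $P$ has independent rows, then for some $\tilde P$ the product $P\tilde P$ is square and diagonal, with nonzero diagonal entries.
\item A row can be reduced to $(*,0,\dots,0)$ by right multiplication by an invertible matrix.
\end{itemize}
A star on an operator denotes its formal adjoint.

\medskip
\noindent\textbf{Step 1. The curves $t=\mathrm{const}$ do not depend on $w$.}
After renumbering the $\xi^i$, the derivation $\partial_x$ is a multiple of $D_1+\lambda D_2$ with $\lambda\in\mathcal K$. Filter $\mathcal M$ by order. The associated graded module $\mathcal G=\bigoplus\mathcal G_d$ is finitely generated over the polynomial ring $\mathcal A[\zeta_1,\zeta_2]$.

The elements $\theta(x_k)$ are independent, so their orders are unbounded. On the other hand, $\partial_x\theta(x_k)=\theta(J_k(m))$ is a combination of $\theta(\eta)$ and $\theta(p)$, so it has bounded order. Hence the map
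\[
\zeta_1+\lambda\zeta_2:\ \mathcal K\otimes\mathcal G_d\to\mathcal K\otimes\mathcal G_{d+1}
\]
has a kernel for infinitely many $d$.

Choose a real $\lambda_0$ such that $\zeta_1+\lambda_0\zeta_2$ lies in no associated prime of $\mathcal G$ other than $(\zeta_1,\zeta_2)$. Only finitely many values are excluded. The kernel of this element on $\mathcal G$ has finite length, so it is injective on $\mathcal G_d$ for all large $d$. For such $d$, some maximal minor of the pencil is a nonzero polynomial over $\mathcal A$. Therefore $\lambda$ is algebraic over $\mathcal A$, and so it depends on $\xi^1,\xi^2$ only.

Straighten the vector field $\partial_1+\lambda\partial_2$ by new independent variables $b,\tau$, and let $D$ be the total derivative in $b$. Then
\begin{equation}
\partial_x=\rho^{-1}D,\qquad \rho=Dx\neq0,\qquad Dt=0,\qquad Dx_k=\rho J_k(m). \tag{18}
\end{equation}

\medskip
\noindent\textbf{Step 2. Reduction to functions of one variable.}
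Consider the $\mathcal A[D]$-submodule of $\mathcal M$ generated by the parametric derivatives that occur in $t,x,m$. Let $v_1,\dots,v_q$ be a basis of its free part, and let $\omega$ be an $\mathcal A$-basis of its torsion part. So $\omega$ satisfies a linear system of ODEs in $b$. The functions $t,x,m$ depend on the independent variables $b,\tau,\omega$ and $v_i^{(j)}=D^jv_i$. Since $Dt=0$, the function $t$ does not involve $v$.

Let $\mathsf E_i=\sum_j(-D)^j\partial/\partial v_i^{(j)}$ be the Euler operator. We claim that $\mathsf E_i(\rho J_k)$ does not involve $v$. Fix $k$, enlarge the submodule by the parametric derivatives that occur in $x_k$, and let $\hat v$ be a basis of the new free part. Modulo torsion $v=U\hat v$, where the matrix $U$ over $\mathcal A[D]$ has independent rows. Since $\rho J_k=Dx_k$, its Euler derivatives with respect to $\hat v$ vanish. By the chain rule, $U^*\mathsf E(\rho J_k)=0$. Applying $\tilde U^*$, we see that each $\mathsf E_i(\rho J_k)$ is annihilated by a nonzero operator in $\mathcal A[D]$. This is impossible for a function that involves $v$, as its highest derivative shows. The claim follows.

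Modulo torsion, $\theta(m)=P\,\delta v$, where $P$ is a $2\times q$ matrix of operators. Its rows are independent. Otherwise a nontrivial combination of the components of the $\theta(m_j)$, together with all its $D$-derivatives, would lie in the finite-dimensional torsion part, contrary to (b). Hence
\begin{equation}
P\tilde P=\mathrm{diag}(Q_1,Q_2),\qquad Q_1,Q_2\neq0. \tag{19}
\end{equation}
Take a point where all coefficients in (19) are analytic and the leading coefficients of $Q_1,Q_2$ are nonzero. Fix the value of $\tau$ and the solution $\omega(b)$ passing through this point. From now on $x,\rho,m$ are functions of $b$ and the $v_i^{(j)}$ only. By (19) the $m_j$ are still functionally independent. Moreover,
\begin{equation}
\mathsf E_i(\rho J)=e_i(b),\qquad i=1,\dots,q, \tag{20}
\end{equation}
for some $\mathbb R^\infty$-valued functions $e_i$ of $b$ alone.

\medskip
\noindent\textbf{Step 3. The variable $b$ is a function of $m$.}
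Since $\rho=Dx$, we have
\[
\delta(\rho J)=\rho J_\eta\,\theta(\eta)+\rho J_p\,\theta(p)+D(J\,\delta x).
\]
So (20) and (19) give, for the column $e=(e_1,\dots,e_q)$,
\[
e=P^*\binom{\rho J_\eta}{\rho J_p},\qquad \tilde P^*e=\binom{Q_1^*(\rho J_\eta)}{Q_2^*(\rho J_p)}.
\]
Consequently there is an integer $K$ with two properties.

(i) Each $e_i(b)$ lies in the span of the partial derivatives of $J$ of order at most $K$ at the point $m$.

(ii) For $f=J_\eta$ and for $f=J_p$, the vectors $f,Df,\dots,D^Kf$ are dependent modulo $E_b=\mathrm{span}\{e_i^{(j)}(b):j\le K\}$.

Suppose that $b,\eta,p$ are functionally independent. Then $b$ can run over an interval while $m$ stays fixed. By (i), on this interval all $e_i(b)$ lie in one finite-dimensional space $E$, and so do their derivatives. By (ii), the vectors $f,\partial_xf,\dots,\partial_x^Kf$ are dependent modulo $E$. This means that certain minors vanish. They are analytic in $m$, polynomial in $m_1,\dots,m_K$, and zero on an open set, so they vanish identically. By (W), the values of $J_\eta$ and $J_p$ span a finite-dimensional space, and hence so do those of $J$. This contradicts $N=\infty$.

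Since $\eta,p$ are independent, it follows that $b=\beta(m)$. Choose coordinates $m=(b,a)$ on $\Omega$. The quantities $b,a,Da,D^2a,\dots$ describe the jet of the unparametrized curve $m(x)$, so they are independent.

For fixed $b$, the minors expressing (ii) are polynomials in $Da,D^2a,\dots$ that vanish identically. Put $D^ja=0$ for $j\geq2$ and take the highest power of $Da$. We find that $f,\partial_af,\dots,\partial_a^Kf$ are dependent modulo $E_b$. By (W), the span $W_b$ of the vectors $J(b,a)$ with fixed $b$ has finite dimension, bounded independently of $b$. After shrinking,
\begin{equation}
J(b,a)=\sum_{j=1}^df_j(b,a)\,J(b,a_j) \tag{21}
\end{equation}
with analytic scalars $f_j$ and fixed values $a_j$.

\medskip
\noindent\textbf{Step 4. The space $W_b$ has dimension two.}
Let $W_b^{(l)}$ be the span of the vectors $\partial_b^jJ(b,a)$ for $j\le l$ and all $a$. By (21) it is finite-dimensional. Let $r$ bound the order of $\rho$ and $m$ in $v$. A function whose Euler derivatives vanish is locally a total derivative ([16], Theorem 4.7). So (20) gives
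\[
\rho J=\sum_ie_iv_i+DF,\qquad
\frac{\partial F}{\partial v_i^{(j)}}=\sum_{l\geq0}(-D)^l\frac{\partial(\rho J)}{\partial v_i^{(j+l+1)}}.
\]
By (21), all these derivatives of $F$ lie in $W_b^{(r)}$.

We may assume that $W_b^{(r)}$ and $W_b^{(r+1)}$ have constant dimensions. They are different, since otherwise $W_b^{(r)}$ would be independent of $b$ and $N$ would be finite. Now keep only finitely many components of all vectors. We include those numbered $0,1,2$, and enough others for the truncation to be injective on $W_b^{(r+1)}$.

Choose an analytic row $\ell_0(b)$ that annihilates $W_b^{(r)}$ but not $W_b^{(r+1)}$, and put $\ell=\ell_0^{(r+1)}$. Then $\ell_0F$ depends on $b$ only. Differentiating the relations $\ell_0\partial_b^jJ=0$ and shrinking the domain, we get
\begin{equation}
\ell_0^{(j)}J=0\quad(0\le j\le r),\qquad \ell J=(-1)^{r+1}\ell_0\,\partial_b^{r+1}J\neq0. \tag{22}
\end{equation}

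Each $e_i$ now has finitely many components. So there is a nonzero operator $T_i$, with coefficients depending on $b$, such that $T_i^*e_i=0$. Substitute
\[
v=v^0(b)+Th,\qquad T=\mathrm{diag}(T_i),
\]
with new free functions $h_i$. By the Lagrange identity, $e_iT_ih_i$ is the total derivative of an expression linear in $h_i$. Hence $\rho J=DZ$, where $Z-F$ is affine in $h$ and its derivatives. In particular, $\ell_0Z$ is affine.

By (22), $D(\ell_0^{(j)}Z)=\ell_0^{(j+1)}Z$ for $j\le r$. Therefore
\begin{equation}
\ell Z=D^{r+1}(\ell_0Z)=\Lambda h+\chi(b). \tag{23}
\end{equation}
Here $\Lambda$ is a row of linear operators whose coefficients depend on $b$ only, and it does not depend on the choice of $v^0$.

Take an invertible matrix of such operators that reduces $\Lambda$ to $(*,0,\dots,0)$. Since $PT$ has two independent rows, one of the last $q-1$ columns $S$ of this matrix satisfies
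\[
\Lambda S=0,\qquad PTS\neq0.
\]
Choose $v^0$ so that $PTS$ does not vanish on it, and put $h=S\varphi$ with a single free function $\varphi(b)$. Then $\ell Z=\chi(b)$.

The vector $Z$ involves $\varphi$. If it did not, then neither would $\rho=DZ_0$, nor $x=Z_0+\mathrm{const}$, nor $m$, which is determined by $J=DZ/\rho$. Then $\theta(m)=PTS\,\delta\varphi$ would vanish, a contradiction.

Let $\varphi^{(R)}$ be the highest derivative in $Z$. At a generic point, $DZ$ is a nonconstant affine function of $\varphi^{(R+1)}$. But $\ell\,DZ=\chi'-\ell'Z$ does not contain $\varphi^{(R+1)}$. So, when this variable alone changes, the vector
\[
\frac{J}{\ell J}=\frac{DZ}{\ell\,DZ}
\]
runs over a nondegenerate line segment, while $b$ stays fixed. Thus $J(b,a)$ spans two dimensions for $a$ in an interval. By analyticity in $a$ and injectivity of the truncation, $\dim W_b=2$ for all $b$ in an interval.

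\medskip
\noindent\textbf{Step 5. The form of $\psi$.}
Call an arc in $\Omega$ \emph{straight} if the vectors $J(m)$ along it span two dimensions. By Step 4, the level curves of $\beta$ are straight. From (6) and the identity
\[
g(y,\phi_zm)=g(y+z,m)/g(z,m)
\]
we see that the flow of $V$ takes straight arcs to straight arcs.

In the coordinates $J_1,J_2$, a straight arc is a line segment on which $J_3$ is affine. So its direction is null for the Hessian of $J_3$. This Hessian is not identically zero, for otherwise $N=3$. Hence at a generic point there are at most two straight directions. The images of the foliation $\beta=\mathrm{const}$ under $\phi_z$ are straight and depend continuously on $z$, so they coincide with it. This means that $V\beta=\sigma(\beta)$.

If $p$ were a function of $\beta$, then $\psi=Vp$ would be one too, and $J_1,J_2$ would be dependent. So $\beta,p$ are coordinates near a generic point. Finally, $J_2=p^2-\psi$ is affine in $p$ on each level curve of $\beta$. This is (7) with $s=\beta$.

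Thus \textbf{a system (2) outside the families (T), (R), (D) has no linear representation of any order}. Together with Section 3, this proves the theorem.

Condition (R) can be tested directly. By (5), it makes every $J_k$ affine in $p$ at fixed $s$. So if $\psi_\eta\ne0$ and $N>3$, the level curves of $s$ must follow one of the at most two null directions of the Hessian of $J_3$. We have not determined which systems of type (D) outside (T) and (R) also admit an \emph{invertible} linearization.

\section{Multi-component Generalization}

Let $m$ range over a domain in $\mathbb R^n$, $n\geq2$, carrying a vector field $V$ and a function $p$. Consider
\begin{equation}
m_t=um_x+V(m),\qquad u_x=p(m). \tag{24}
\end{equation}
Define $J_k$ and $N$ by (5), and assume that some $n$ of the $J_k$ are local coordinates. Formula (4) remains valid with
\[
g(y,c)=\exp\Big(-\int_0^yp(\phi_zc)\,dz\Big).
\]
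The argument of Section 3 applies unchanged. So (24) is Darboux integrable exactly when $N<\infty$. In that case (16) and (17) give $x$ and $u$ without quadratures, and $m$ is found from $J_k(m)=\partial_t^kg/g$.

Suppose instead that $s,J_1,\dots,J_{n-1}$ are coordinates, that $Vs=\sigma\in\{0,1\}$, and that $J_n=\sum_{k<n}A_k(s)J_k$. Then (11) transforms (24) invertibly into the linear equation
\begin{equation}
\partial_t^nx_\xi=\sum_{k<n}A_k(\xi+\sigma t)\,\partial_t^kx_\xi. \tag{25}
\end{equation}

Steps 1--4 also carry over, with $P$ having $n$ rows and the truncation including the coordinate functions $J_k$. In Step 3, $a$ now has $n-1$ components. One substitutes $D^ja=\lambda^j\alpha^{(j)}$ for an arbitrary curve $\alpha$ in a hypersurface $b=\mathrm{const}$, takes the highest power of $\lambda$, and applies (W). Step 4 then produces a straight arc in that hypersurface.

Thus, \textbf{if (24) has a linear representation and is not Darboux integrable, then an open part of its domain is foliated by hypersurfaces, each of which contains a straight arc and on each of which $J$ spans a finite-dimensional space}. For $n=2$ this gave the complete answer. For $n\geq3$ we obtain it only as a necessary condition.

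\section{References}

\noindent[1] F. Calogero, A solvable nonlinear wave equation, Stud. Appl. Math. 70 (1984), 189--199.

\noindent[2] M.V. Pavlov, The Calogero equation and Liouville-type equations, Theor. Math. Phys. 128 (2001), 927--932; arXiv:nlin/0101034.

\noindent[3] M.V. Pavlov, Gurevich--Zybin system, arXiv:nlin/0412072.

\noindent[4] O.I. Morozov, Contact equivalence of the generalized Hunter--Saxton equation and the Euler--Poisson equation, arXiv:math-ph/0406016.

\noindent[5] V.P. Kuznetsova, I.S. Streltsova, Classification of the Calogero equations with respect to point transformations, Izv. Vyssh. Uchebn. Zaved. Mat. (2025), no. 2, 98--103.

\noindent[6] S. Sakovich, On a Whitham-type equation, SIGMA 5 (2009), 101.

\noindent[7] S. Kumei, G.W. Bluman, When nonlinear differential equations are equivalent to linear differential equations, SIAM J. Appl. Math. 42 (1982), 1157--1173.

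\noindent[8] E. Goursat, Sur le probl\`eme de Monge, Bull. Soc. Math. France 33 (1905), 201--210.

\noindent[9] D. Hilbert, \"Uber den Begriff der Klasse von Differentialgleichungen, Math. Ann. 73 (1912), 95--108.

\noindent[10] P. Rouchon, Necessary condition and genericity of dynamic feedback linearization, J. Math. Systems Estim. Control 4 (1994), 1--14.

\noindent[11] W.M. Sluis, A necessary condition for dynamic feedback linearization, Systems Control Lett. 21 (1993), 277--283.

\noindent[12] H. Wu, M. Wunsch, Global existence for the generalized two-component Hunter--Saxton system, arXiv:1009.1688.

\noindent[13] A. Sarria, Global estimates and blow-up criteria for the generalized Hunter--Saxton system, arXiv:1307.4504.

\noindent[14] A.V. Zhiber, V.V. Sokolov, Exactly integrable hyperbolic equations of Liouville type, Russian Math. Surveys 56 (2001), 61--101.

\noindent[15] N. Jacobson, The Theory of Rings, Amer. Math. Soc., 1943.

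\noindent[16] P.J. Olver, Applications of Lie Groups to Differential Equations, 2nd ed., Springer, 1993.

\end{document}
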